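\documentclass[conference]{IEEEtran}
\usepackage{xspace}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{thm-restate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FO}{\textrm{\upshape FO}\xspace}
\newcommand{\GFO}{\textrm{\upshape GFO}\xspace}
\newcommand{\GNFO}{\textrm{\upshape GNFO}\xspace}

\begin{document}
\title{Craig Interpolation for Guarded Fragments:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of ten Cate and Comer that every suitably closed extension of the guarded fragment (\GFO) with Craig interpolation contains the guarded-negation fragment (\GNFO). The proof is one induction on the size of a \GNFO-formula, with one interpolation step, and it needs no normal form.
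\end{abstract}

\section{Background}

\noindent\textbf{Guarded Fragments of \FO ~~}
Two ways of using atomic formulas as guards lead to decidable fragments of first-order logic (\FO). Placing a guard on each quantifier gives the \emph{guarded fragment} (\GFO)~\cite{ABN98,Gra99}. Placing one on each negation gives the \emph{guarded-negation fragment} (\GNFO)~\cite{BCS15}, which expresses all \GFO-sentences and also all positive existential formulas. Throughout, signatures consist of relation symbols only.

\medskip\par\noindent\textbf{Interpolation and Its Failure ~~}
An \emph{interpolant} for an entailment $\gamma\models\chi$ is a formula $\vartheta$ with $\gamma\models\vartheta\models\chi$ whose relation symbols are common to $\gamma$ and $\chi$. A logic has the \emph{Craig Interpolation Property} (CIP) if it contains an interpolant for each entailment between two of its formulas. Both \FO~\cite{Cra57} and \GNFO~\cite{BBC18} have CIP, whereas \GFO does not~\cite{HM02}. One can respond to this failure by weakening the property~\cite{HM02}, by deciding which entailments do have interpolants~\cite{JW21}, or by ``repairing'' the logic, that is, enlarging it until CIP holds~\cite{ABM03,tC05}. Ten Cate and Comer~\cite{CC23} proved that, under natural closure conditions, any repair of \GFO must contain all of \GNFO.

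\medskip\par\noindent\textbf{Why Another Proof? ~~}
The argument in~\cite{CC23} has four stages. It first defines an operator \textsf{BIND}, which quantifies out chosen variables atom by atom while marking them with unary predicates, and develops three propositions about it. An induction with an interpolation step then shows that the repaired logic expresses the resulting formulas. A second induction, with a second interpolation step, yields all conjunctive queries. Finally, a normal form for \GNFO based on unions of conjunctive queries gives the theorem. The journal version~\cite{CC25} also takes the route through conjunctive queries and this normal form, and we know of no other proof.

We show that these stages can be replaced by one induction over \GNFO itself. The induction hypothesis is just the statement of the theorem, and the only transformation needed is to replace subformulas by fresh atoms.

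\section{Repairing Interpolation for \GFO}

We follow the terminology of~\cite{CC23}. An atom $\alpha$, possibly an equality, is a \emph{guard} for $\varphi$ if every free variable of $\varphi$ occurs in $\alpha$. The grammars of \GFO and \GNFO are, respectively,
\begin{align*}
\varphi &:= \top \mid \beta \mid \lnot\varphi \mid \varphi\land\varphi \mid \exists\overline{x}(\alpha\land\varphi),\\
\varphi &:= \top \mid \beta \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \exists x\varphi \mid \alpha\land\lnot\varphi,
\end{align*}
where $\beta$ ranges over atoms and $\alpha$ over guards for the formula that follows it. We call $\alpha\land\lnot\varphi$ a \emph{guarded negation}.

The \emph{self-guarded} formulas are the sentences and the formulas $(\exists\overline{x}\beta)\land\varphi$ in which $\beta$ is an atom, $\overline{x}$ may be empty, and every free variable of $\varphi$ is free in $\exists\overline{x}\beta$. A fragment $L$ is \emph{closed under self-guarded substitution} if it can express the result of uniformly replacing a relation symbol in one of its formulas by one of its self-guarded formulas.

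As in~\cite{CC23,CC25}, only expressive power matters. We write $\varphi\in L$, and say that $L$ \emph{expresses} $\varphi$, if $\varphi$ is equivalent to an $L$-formula with no additional relation symbols. Closure conditions are read in this sense.

\begin{restatable}[ten Cate and Comer~\cite{CC23}]{theorem}{thmmain}
\label{thm:main}
Suppose that an \FO-fragment $L$
\begin{enumerate}
\item expresses every self-guarded \GFO-formula,
\item is closed under self-guarded substitution,
\item is closed under conjunction and disjunction, and
\item has CIP.
\end{enumerate}
Then $L$ expresses every \GNFO-formula.
\end{restatable}

The whole difficulty lies in unguarded existential quantification. To see how we handle it, consider
\[\varphi(y_1,y_2) := \exists x\,(E(y_1,x)\land E(x,y_2)).\]
This formula says that two sets intersect: the successors of $y_1$ and the predecessors of $y_2$. Equivalently, \emph{every superset $S_1$ of the first meets every superset $S_2$ of the second}. So $\varphi$ holds exactly when, for all $S_1$ and $S_2$,
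\begin{align*}
\exists x(S_1(x)\land S_2(x)) &\lor \exists x(E(y_1,x)\land\lnot S_1(x))\\
&\lor \exists x(E(x,y_2)\land\lnot S_2(x)).
\end{align*}
The variables $y_1,y_2$ have disappeared from the first disjunct, and all three quantifiers are guarded. The following proposition, which is a fact about \FO alone, is the general form of this observation.

\begin{restatable}{proposition}{propkey}
\label{prop:key}
Let $\varphi=\exists x\psi$ have free variables $\overline{y}$, none of which is also bound in $\varphi$, and let $\psi$ be built from formulas $\theta_1,\ldots,\theta_m$ using $\land$, $\lor$ and $\exists$. For each $i$, let $\overline{z}_i$ be a tuple of distinct variables, disjoint from $\overline{y}$, that includes all free variables of $\theta_i$ outside $\overline{y}$. Take fresh relation symbols $G,S_1,\ldots,S_m$, obtain $\psi^*$ from $\psi$ by replacing each $\theta_i$ with $S_i(\overline{z}_i)$, and put
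\begin{align*}
\gamma &:= \exists x\,(G(x,\overline{y})\land\psi),\\
\delta_i &:= \exists\overline{z}_i\,(\theta_i\land\lnot S_i(\overline{z}_i)),\\
\chi &:= (\exists x\,\psi^*)\lor\delta_1\lor\cdots\lor\delta_m.
\end{align*}
Then $\gamma\models\chi$, and every interpolant for this entailment is equivalent to $\varphi$.
\end{restatable}

In our application, $\psi^*$ is a \GNFO-formula that is smaller than $\varphi$ and has no free variable except $x$. Induction therefore puts $\psi^*$ in $L$, and $x=x$ guards the remaining quantifier. The full proofs are in Appendix~\ref{app:proof}.

The premise $\gamma$ is taken from~\cite{CC23}. So is the strategy of trapping a formula as the only possible interpolant, which appears earlier in~\cite{tC05}. Naming subformulas by fresh symbols, with implications in one direction only, is a standard device in clause form translations~\cite{PG86}. A similar monotonicity entailment is used to derive Lyndon's preservation theorem from interpolation (see~\cite{CCsurvey}). Our contribution is the conclusion $\chi$, in which the names omit the variables $\overline{y}$, and the direct induction that it permits. Like the original proof, ours does not depend on $L$ being contained in \FO.

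\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

We begin with the proposition, keeping the notation of its statement.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix a structure $M$ and an assignment $g$. Call an assignment \emph{relevant} if it agrees with $g$ on $\overline{y}$. No variable in $\overline{y}$ is quantified, so only relevant assignments arise when we evaluate $\exists x\psi$ or $\exists x\psi^*$ at $g$.

Suppose that $\gamma$ holds at $g$. Then so does $\exists x\psi$. If some $\delta_i$ holds at $g$, then $\chi$ holds. Otherwise, each $\theta_i\to S_i(\overline{z}_i)$ holds under all relevant assignments. Since $\land$, $\lor$ and $\exists$ are monotone, $\exists x\psi^*$ holds at $g$, and again $\chi$ holds. Hence $\gamma\models\chi$.

Now let $\vartheta$ be an interpolant. It contains neither $G$, which is absent from $\chi$, nor any $S_i$, which is absent from $\gamma$. We may therefore reinterpret these symbols in $M$ without affecting $\vartheta$ or $\varphi$. Let $G$ be the full relation, and let
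\[S_i := \{\overline{c} \mid M,g[\overline{z}_i/\overline{c}]\models\theta_i\}.\]
Then $\theta_i\leftrightarrow S_i(\overline{z}_i)$ holds under all relevant assignments. So at $g$, every $\delta_i$ is false and $\exists x\psi^*$ has the same truth value as $\varphi$. Thus $\gamma$ and $\chi$ both have the truth value of $\varphi$ at $g$. Since $\gamma\models\vartheta\models\chi$, so does $\vartheta$.
\end{proof}

The next lemma is a routine consequence of the closure conditions (compare the last proof in~\cite{CC23}).

\begin{lemma}
\label{lem:closure}
Let $L$ satisfy conditions 1--3. Let $\theta\in L$ be an atom or a guarded negation, with free variables $\overline{v}$. If the free variables of $\xi\in L$ and the (possibly empty) tuple $\overline{x}$ lie within $\overline{v}$, then $\exists\overline{x}(\theta\land\xi)\in L$ and $\exists\overline{x}(\theta\land\lnot\xi)\in L$.
\end{lemma}

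\begin{proof}
For fresh $A$ and $B$, the \GFO-formulas
\[\exists\overline{x}(A(\overline{v})\land B(\overline{v}))
\quad\text{and}\quad
\exists\overline{x}(A(\overline{v})\land\lnot B(\overline{v}))\]
imply $\exists\overline{x}A(\overline{v})$. Up to equivalence they are therefore self-guarded, and they are in $L$ by condition~1. The formulas $\theta$ and $\theta\land\xi$ are in $L$, by condition~3, and are likewise self-guarded, as they imply an atom with variables $\overline{v}$. By condition~2, we may substitute $\theta$ for $A$ and $\theta\land\xi$ for $B$. The results are equivalent to the two required formulas.
\end{proof}

It remains to carry out the induction.

\thmmain*

\begin{proof}
We show that $\varphi\in L$ for every \GNFO-formula $\varphi$, over any signature, by strong induction on its \emph{size}: the number of occurrences of $\land$, $\lor$, $\lnot$ and $\exists$ in $\varphi$.

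\medskip\par\noindent\textbf{Base Case.}
Condition~1 covers $\top$ and every atom $\alpha\equiv\alpha\land\top$.

\medskip\par\noindent\textbf{Inductive Step.}
Condition~3 covers conjunctions and disjunctions, and Lemma~\ref{lem:closure} covers guarded negations. So let $\varphi=\exists x\psi$, with free variables $\overline{y}$. After renaming bound variables, we may assume that none of $\overline{y}$ is bound in $\varphi$.

By the grammar of \GNFO, $\psi$ is built using $\land$, $\lor$ and $\exists$ from subformulas $\theta_1,\ldots,\theta_m$, each of which is $\top$, an atom, or a guarded negation. Let $\overline{z}_i$ list the free variables of $\theta_i$ outside $\overline{y}$. If there are none, take $\overline{z}_i=x$ instead, so that no nullary symbol is needed. Define $\psi^*$, $\gamma$, $\delta_i$ and $\chi$ as in Proposition~\ref{prop:key}.

Replacing subformulas by atoms does not increase size. Hence $\psi$, $\psi^*$ and all $\theta_i$ are \GNFO-formulas smaller than $\varphi$, and they are in $L$ by the induction hypothesis. It follows that:
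\begin{itemize}
\item $\gamma\in L$, by Lemma~\ref{lem:closure} with $\theta=G(x,\overline{y})$.
\item $\exists x\psi^*\in L$. Indeed, the free variables of $\psi$ lie among $x,\overline{y}$, and $\overline{y}$ does not occur in $\psi^*$, so only $x$ can be free in $\psi^*$. Thus Lemma~\ref{lem:closure} applies with the atom $x=x$ as $\theta$.
\item $\delta_i\in L$. If $\theta_i$ has a free variable outside $\overline{y}$, apply Lemma~\ref{lem:closure} with $\theta=\theta_i$ and $\xi=S_i(\overline{z}_i)$. Otherwise $\delta_i\equiv\theta_i\land\exists x(x=x\land\lnot S_i(x))$, and conditions 1 and~3 apply.
\end{itemize}
By condition~3, also $\chi\in L$. By Proposition~\ref{prop:key} and CIP, $\gamma\models\chi$ has an interpolant in $L$, and this interpolant is equivalent to $\varphi$. Hence $\varphi\in L$.
\end{proof}

\end{document}
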